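\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\C}{\mathbb C_\infty}
\newcommand{\T}{\mathbb T}
\newcommand{\bw}{\boldsymbol\omega}
\DeclareMathOperator{\sfm}{sf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

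\title{Invertible Special Functions in Arbitrary Rank and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the ring of functions on a curve of genus $g$ over $\Fq$ that are regular away from a point of degree $N$. The Gazda--Maurischat conjecture, proved by Ferraro and by Hu--Yau--Yu, says that a rank-one Drinfeld $A$-module has an invertible special function whenever its special functions form a free module. We settle the corresponding question in every rank and dimension. First, we compute the norm and the reduction of the Moore determinant of any independent special functions of a Drinfeld module. This decides its invertibility, and for $N=1$ it expresses its number of zeros through successive minima. Second, in rank $r\geqslant2$, freeness forces an invertible Moore matrix exactly when $g=0$. It forces an invertible special function exactly when $g=0$ and either $N=1$, or $N=2$ and $r$ is odd. For Anderson modules of dimension at least two, freeness always gives both conclusions in suitable coordinates. Third, we characterize the Drinfeld modules whose Moore matrix is a strictly normalized infinite product, and show that every isogeny class contains one.
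\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and aim}

Fix a smooth projective geometrically connected curve $X/\Fq$ of genus $g$ and a closed point $\infty$ of degree $N$. Let $A$ be the ring of functions regular outside $\infty$, let $K$ be its fraction field, and let $\Omega_A$ be its module of differentials. The completion $K_\infty$ is embedded by $\iota$ in its completed algebraic closure $\C$. For $0\ne a\in A$ we have $|\iota(a)|=q^{\deg a}$, where $\deg a=\dim_{\Fq}A/aA$. We omit $\iota$ when $K_\infty$ acts on lattices.

The Tate algebra $\T=\C\widehat\otimes_{\Fq}A$ carries the Gauss norm and the twists $F\mapsto F^{(i)}$, which raise the $\C$-coefficients to the power $q^i$. Thus $\C\{\tau\}$ acts on $\T$. Inside $\T$ we write $a$ for $1\otimes a$. The special functions of a Drinfeld $A$-module $\varphi$ of rank $r$ over $\C$ form the module
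\[
 \sfm(\varphi)=\{\omega\in\T:\varphi_a(\omega)=a\omega\text{ for all }a\in A\},
\]
which is projective of rank $r$ \cite{GM21}. The \emph{Moore matrix} and \emph{Moore determinant} of $\omega_1,\dots,\omega_n\in\T$ are
\[
 \Upsilon=\bigl(\omega_j^{(i-1)}\bigr)_{1\leqslant i,j\leqslant n},\qquad
 \Delta(\omega_1,\dots,\omega_n)=\det\Upsilon .
\]

Invertibility is understood in two cases. For $r=1$, Gazda and Maurischat observed that a unit of $\T$ lying in $\sfm(\varphi)$ generates this module, and they conjectured the converse \cite[\S3.4]{GM21}. Ferraro gave a proof by dual norms \cite[Theorem~4.8]{Fer25}. Hu, Yau and Yu adapted it to the repeated pole orders that occur when $N>1$, and obtained the conjecture for every $N$ \cite[Theorem~A]{HYY26}. For $A=\Fq[t]$ and any $r$, Pellarin showed that the Moore matrix of a basis of $\sfm(\varphi)$ lies in $\GL_r(\T)$ \cite[\S4.2]{Pel08}.

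Our aim is to remove the restriction to rank one from \cite[Theorem~A]{HYY26}. We determine the unit locus for all $A$ and $r$ (Theorem~\ref{thm:A}). We then find all rings, ranks and dimensions for which freeness implies invertibility (Theorem~\ref{thm:B}), and extend the criterion by strict normalization to matrices (Theorem~\ref{thm:C}).

\subsection{The dual lattice and its residual vectors}

Let $\exp$ be the exponential of $\varphi$, let $\Lambda\subset\C$ be its kernel, and put $\Lambda_\infty=K_\infty\Lambda$. The \emph{dual lattice} is $P=\Hom_A(\Lambda,\Omega_A)$. For $c\in\Lambda_\infty$ and $p\in P_\infty=K_\infty\otimes_AP$, set
\[
 \langle c,p\rangle=\Tr_{\mathbb F_{q^N}/\Fq}\res_\infty p(c),\qquad
 \|p\|=\max\{|c|^{-1}:\langle c,p\rangle\ne0\},
\]
with $\|0\|=0$. This is an ultrametric $K_\infty$-norm on $P_\infty$. The \emph{balls} $P_{\leqslant s}$ and $P_{<s}$ of $P$ are finite $\Fq$-vector spaces. The special functions are parametrized by an isomorphism $\Hom_A(P,A)\to\sfm(\varphi)$, $\ell\mapsto\omega_\ell$, recalled in \S\ref{sec:duality}.

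Let $k$ be the algebraic closure of $\Fq$ in $\C$, identified with the residue field, and put $\bar A=k\otimes_{\Fq}A$. A nonzero $F\in\T$, scaled to have norm one, has a \emph{reduction} $\bar F\in\bar A$, well defined up to $k^\times$. Its number of zeros, counted with multiplicity, is $Z(F)=\dim_{\C}\T/F\T$.

For $x>0$ put
\[
 R(x)=x\prod_{\lambda\in\Lambda,\ 0<|\lambda|<x}\frac{x}{|\lambda|}.
\]
This function is strictly increasing and tends to zero with $x$. Let $s$ be the norm of a nonzero element of $P$, and choose $\kappa_s\in\C$ with $|\kappa_s|=1/s$. The \emph{residual vector} $w_s\in k\otimes P_{\leqslant s}$ is defined, modulo $k\otimes P_{<s}$, by the finite product
\begin{equation}\label{eq:w}
 \langle c,w_s\rangle=\text{the residue class of }
 \prod_{\lambda\in\Lambda,\ |\lambda|\leqslant1/s}\frac{c-\lambda}{\kappa_s}
 \qquad(c\in\Lambda_\infty,\ |c|\leqslant1/s).
\end{equation}
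Its existence is proved in Lemma~\ref{lem:residual}.

\subsection{Unit special functions in arbitrary rank}

Let $\ell_1,\dots,\ell_n\in\Hom_A(P,A)$ be linearly independent, and put $\ell=(\ell_1,\dots,\ell_n):P\to A^n$. The \emph{successive minima} of $\ell$ are
\[
 \mu_i=\min\{s:\dim_KK\ell(P_{\leqslant s})\geqslant i\}\qquad(1\leqslant i\leqslant n).
\]
A \emph{minimal system} is a tuple $(p_1,\dots,p_n)$ in $P$ with $\|p_i\|=\mu_i$ and $\det(\ell_j(p_i))\ne0$.

\begin{lettertheorem}[Unit locus]\label{thm:A}
Let $g,N,r$ be arbitrary, let $1\leqslant n\leqslant r$, and put $\Delta=\Delta(\omega_{\ell_1},\dots,\omega_{\ell_n})$.
\begin{enumerate}
\item One has $\|\Delta\|=\prod_{i=1}^nR(1/\mu_i)^{q^{n-i}}$, and the reduction of $\Delta$ is
\[
 D=\det\bigl(\ell(w_{\mu_1})^{(n-1)},\ell(w_{\mu_2})^{(n-2)},\dots,\ell(w_{\mu_n})\bigr)\in\bar A\setminus\{0\}.
\]
Hence $Z(\Delta)=\dim_k\bar A/D\bar A$, and $\Delta\in\T^\times$ if and only if $D\in\bar A^\times$.
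\item One has
\[
 Z(\Delta)\leqslant\max\{\deg\det(\ell_j(p_i)):(p_1,\dots,p_n)\text{ a minimal system}\},
\]
with equality if $N=1$.
\item If $\ell$ sends every minimal system to a basis of $A^n$, then $\Delta\in\T^\times$. The converse holds if $N=1$. For every $N$, if $\Delta\in\T^\times$ then $\ell$ is surjective; when $n=r$, this means that the $\omega_{\ell_j}$ form a basis of $\sfm(\varphi)$.
\end{enumerate}
\end{lettertheorem}

For $N=1$ the two extreme cases read as follows. The function $\omega_\ell$ is a unit exactly when $\ell$ maps some ball of $P$ onto $\Fq$. There are $r$ special functions with invertible Moore matrix exactly when every system of successive minima of $P$ is an $A$-basis of $P$.

For $N>1$ no criterion in terms of the normed module $P$ and the map $\ell$ alone is possible in general. In Example~\ref{ex:exotic}, an isometry of $P$ carries a unit special function to a non-unit.

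\subsection{The range of the Gazda--Maurischat property}

Let $E$ be an Anderson $A$-module of dimension $d$ over $\C$, not necessarily abelian or uniformizable. In a coordinate system $(m_1,\dots,m_d):E\simeq\mathbb G_a^d$, a special function $\omega$ has coordinates $m_1(\omega),\dots,m_d(\omega)\in\T$; see \S\ref{sec:motive}. For $d=1$ the coordinate is unique up to a scalar.

\begin{lettertheorem}[Freeness and invertibility]\label{thm:B}
Fix $A$ and an integer $r\geqslant1$.
\begin{enumerate}
\item Let $\varphi$ range over the Drinfeld $A$-modules of rank $r$ with $\sfm(\varphi)$ free. The Moore determinant of a basis of $\sfm(\varphi)$ has at most $rg$ zeros. It is a unit for every such $\varphi$ if and only if
\[
 r=1\qquad\text{or}\qquad g=0.
\]
\item The module $\sfm(\varphi)$ contains a unit of $\T$ for every such $\varphi$ if and only if
\[
 r=1,\qquad\text{or}\quad(g,N)=(0,1),\qquad\text{or}\quad(g,N)=(0,2)\text{ and $r$ is odd}.
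\]
\item Let $E$ have dimension $d\geqslant2$, and let $\sfm(E)$ be free with basis $\omega_1,\dots,\omega_r$. There is a coordinate system in which all $m_i(\omega_j)$ and all $\Delta(m_i(\omega_1),\dots,m_i(\omega_r))$ are units of $\T$.
\end{enumerate}
\end{lettertheorem}

In particular, both extensions of the conjecture to Drinfeld modules fail in every rank $r\geqslant2$ on every curve of positive genus, for every choice of $\infty$.

\subsection{Strict normalization}

The elements $1,\tau,\dots,\tau^{r-1}$ form a basis of the motive of $\varphi$ after extension of scalars to $\C(X)$ (Lemma~\ref{lem:frame}). Let $\Theta\in\Mat_r(\C(X))$ be the companion matrix defined by
\[
 (\tau,\dots,\tau^r)^{\mathsf t}=\Theta\,(1,\dots,\tau^{r-1})^{\mathsf t}.
\]
For $r=1$ it is the shtuka function. For $B\in\GL_r(\C)$ put $\Theta_B=(B^{(1)})^{-1}\Theta B$. The norm of a matrix is the maximum of the norms of its entries.

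\begin{lettertheorem}[Strict unit locus]\label{thm:C}
For all $g,N,r$, the following are equivalent.
\begin{enumerate}
\item $P$ has an $A$-basis whose $\Fq$-span is a ball.
\item There are $r$ special functions and $B\in\GL_r(\C)$ with $\|B^{-1}\Upsilon-1\|<1$.
\item $\Theta\in\Mat_r(\T)$, and $\|\Theta_B-1\|<1$ for some $B\in\GL_r(\C)$.
\end{enumerate}
The same matrices $B$ occur in \textup{(ii)} and \textup{(iii)}, and
\[
 \Upsilon=B\,\Theta_B^{-1}\bigl(\Theta_B^{(1)}\bigr)^{-1}\bigl(\Theta_B^{(2)}\bigr)^{-1}\cdots .
\]
Every Drinfeld module is isogenous to one that satisfies these conditions.
\end{lettertheorem}

For $r=1$, condition (i) says that $P$ is free, that is, $\Lambda\simeq\Omega_A$. So Theorem~\ref{thm:C}, together with the last assertion of Theorem~\ref{thm:A}, specializes to \cite[Theorem~A]{HYY26}.

\subsection{Relation to earlier constructions}

Special functions over general curves were introduced in \cite{ANT17}, following \cite{AT90}, and were compared with periods in \cite{GM21}. The universal special function with values in $P$ is due to Ferraro \cite{Fer25}. The idea of reading the size of its coefficients from dual norms and the function $R$ comes from \cite[\S4]{Fer25} and \cite{HYY26}. Lemma~\ref{lem:radial} is their argument, written for arbitrary rank. At rational infinity, rank-one product formulas that do not assume freeness are proved in \cite{Fer24}.

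For $A=\Fq[t]$, successive minimum bases are a standard tool; see \cite{Gek17}. For this ring, Khaochim and Papanikolas \cite{KP23} express $\Upsilon$ as an infinite product for every $\varphi$, with a polynomial matrix $B$. The product in Theorem~\ref{thm:C} is their construction. What is added is the characterization, over every $A$, of the modules for which $B$ can be constant.

Lemma~\ref{lem:dense} is a form of Anderson's rigid analytic triviality \cite{And86}. For uniformizable abelian modules it follows from \cite[Theorem~3.3]{GM21}. The Liouville property used in Lemma~\ref{lem:liouville} is well known for Drinfeld's upper half-plane. We include proofs of both.

\subsection{Proof strategy and organization}

Section~\ref{sec:prelim} collects the facts on Tate algebras, duality and motives. Section~\ref{sec:reduction} expands a Moore determinant along the balls of $P$. A rearrangement inequality isolates one term, and a cyclic-vector argument shows that this term survives reduction. This proves Theorem~\ref{thm:A}, and Section~\ref{sec:strict} proves Theorem~\ref{thm:C}.

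Section~\ref{sec:free} treats Theorem~\ref{thm:B} for Drinfeld modules. If the Moore determinant were a unit throughout a one-parameter family of lattices, it would be constant up to scalars in that family. A holomorphic differential on $X$ prevents this. Section~\ref{sec:higher} treats higher dimension by approximation in the motive.

\section{Preliminaries}\label{sec:prelim}

We use the analytic uniformization of Drinfeld modules and the elementary theory of $\C\{\tau\}$ freely; see \cite[Chapters~1 and~4]{Gos96}. Unlabelled tensor products are over $\Fq$, and $A_{\C}=\C\otimes A$. The sign $\equiv$ means that the difference has norm less than one.

\subsection{Reduction in the Tate algebra}

The ring $\bar A$ is a domain, so the Gauss norm on $\T$ is multiplicative. Since $\T$ is an affinoid algebra, all submodules of $\T^r$ are closed.

\begin{lemma}\label{lem:zeros}
\leavevmode
\begin{enumerate}
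\item For $0\ne F\in\T$ one has $Z(F)=\dim_k\bar A/\bar F\bar A$. In particular, $F$ is a unit exactly when $\bar F$ is.
\item If $Y\in\Mat_r(\T)$ and $\det Y\ne0$, then $\dim_{\C}\T^r/Y\T^r=Z(\det Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a nonconstant $t\in A$. A basis of $A$ over $\Fq[t]$ is a basis of $\T$ over the principal ideal domain $\C\langle t\rangle$. By elementary divisors and Weierstrass preparation, the cokernel of a nonsingular matrix over $\C\langle t\rangle$ has dimension equal to the degree of the reduction of its determinant.

(i) Assume $\|F\|=1$. The matrix of multiplication by $F$ reduces to the matrix of multiplication by $\bar F$ over $k[t]$. The latter is nonsingular, and its determinant has degree $\dim_k\bar A/\bar F\bar A$.

(ii) By transitivity of determinants, $Y$ and multiplication by $\det Y$ have the same determinant over $\C\langle t\rangle$.
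\end{proof}

For constants $y_1,\dots,y_n\in\C$ we shall use Moore's formula
\begin{equation}\label{eq:moore}
 \Delta(y_1,\dots,y_n)=\pm\prod_{i=1}^n\ \prod_{x_{i+1},\dots,x_n\in\Fq}(y_i+x_{i+1}y_{i+1}+\dots+x_ny_n).
\end{equation}

\subsection{Residue duality and the universal special function}\label{sec:duality}

We quote two results. First, the pairing $\langle\ ,\ \rangle$ between $\Lambda_\infty$ and $P_\infty$ is perfect, and it identifies the compact group $\Lambda_\infty/\Lambda$ with $\Hom_{\Fq}(P,\Fq)$ in the product topology. See \cite[Theorem~8]{Poo96} and \cite[\S2]{Fer25}.

Let $(b_i)$ be an $\Fq$-basis of $P$, with dual family $c_i\in\Lambda_\infty/\Lambda$. The \emph{universal special function} is
\[
 \bw=\sum_i\exp(c_i)\otimes b_i\in\C\widehat\otimes P.
\]
It is characterized by $\langle c,\bw\rangle=\exp(c)$ for $c\in\Lambda_\infty$, so it does not depend on the basis. The second result is that
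\[
 \Hom_A(P,A)\longrightarrow\sfm(\varphi),\qquad
 \ell\longmapsto\omega_\ell=\ell(\bw)=\sum_i\exp(c_i)\otimes\ell(b_i),
\]
is an isomorphism of $A$-modules. This is \cite[Theorem~3.11]{GM21} in the form given in \cite[\S3]{Fer25}. In particular, $\sfm(\varphi)$ is free exactly when $P$ is.

\subsection{Motive evaluation}\label{sec:motive}

In coordinates, an Anderson $A$-module $E$ of dimension $d$ is an $\Fq$-algebra homomorphism $a\mapsto E_a\in\Mat_d(\C\{\tau\})$ such that the constant term of $E_a$ minus $\iota(a)$ is nilpotent. Its special functions are the $\omega\in\T^d$ with $E_a(\omega)=a\omega$ for all $a$.

The motive $M=\Hom_{\Fq}(E,\mathbb G_a)$ is a free left $\C\{\tau\}$-module of rank $d$, and its bases are the coordinate systems of $E$. It is an $A_{\C}$-module through $(x\otimes a)m=x\,m\circ E_a$. The nilpotence condition gives $(a-\iota(a))^dM\subset\tau M$. For $\omega\in\sfm(E)$, the map $m\mapsto m(\omega)\in\T$ is $A_{\C}$-linear and satisfies $(\tau m)(\omega)=m(\omega)^{(1)}$.

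\begin{lemma}\label{lem:dense}
If $\omega_1,\dots,\omega_r$ is a basis of $\sfm(E)$, then the map
\[
 \ev:M\to\T^r,\qquad m\mapsto(m(\omega_1),\dots,m(\omega_r)),
\]
has dense image.
\end{lemma}

\begin{proof}
As $A_{\C}$ is dense in $\T$, it suffices to show that the $\T$-module $\mathcal N$ generated by $\ev(M)$ is $\T^r$. Its twist $\mathcal N^{(1)}$ is generated by $\ev(\tau M)$. For nonconstant $a$ the element $a-\iota(a)$ is a unit of $\T$, so $\mathcal N^{(1)}=\mathcal N$. Hence the ideal $I$ generated by the determinants of $r$-tuples in $\mathcal N$ satisfies $I^{(1)}=I$.

Suppose $\mathcal N\ne\T^r$, so that $I\ne\T$. We claim that $I+\mathfrak p\T\ne\T$ for some maximal ideal $\mathfrak p$ of $A$. This is clear if $I=0$. Otherwise $\T/I$ is finite-dimensional, and by Lang's theorem the twist has only finitely many fixed points in it. So $I$ contains a nonzero ideal of $A$, and one of the prime factors of that ideal has the required property.

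The image of $\mathcal N$ in $\C\otimes(A/\mathfrak p)^r$ is then a proper twist-stable submodule. By Lang's theorem it is $\C\otimes\mathcal N_0$ for a proper $A/\mathfrak p$-subspace $\mathcal N_0$. Thus there are $a_j\in A$, not all in $\mathfrak p$, such that every coordinate of $\omega=\sum_ja_j\omega_j$ lies in $\mathfrak p\T$. For $y\in\mathfrak p^{-1}$, the vector $y\omega$ has coordinates in $\T$ and is special. Since the $\omega_j$ form a basis, $ya_j\in A$ for all $j$ and all such $y$. So every $a_j$ lies in $\mathfrak p$, a contradiction.
\end{proof}

\section{The reduction of a Moore determinant}\label{sec:reduction}

\subsection{Dual norms and radial growth}

\begin{lemma}\label{lem:radial}
The balls of $P$ are finite. For $c\in\Lambda_\infty\setminus\Lambda$, put
$s(c)=\min\{\|p\|:p\in P,\ \langle c,p\rangle\ne0\}$. Then
\[
 \dist(c,\Lambda)=1/s(c),\qquad|\exp(c)|=R(1/s(c)).
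\]
\end{lemma}

\begin{proof}
By definition, $P_{\leqslant s}$ is the annihilator of the image of $\{c:|c|<1/s\}$ in $\Lambda_\infty/\Lambda$. This image is an open subgroup of a compact group. By duality, $P_{\leqslant s}$ is finite, and $c$ annihilates it exactly when $\dist(c,\Lambda)<1/s$. This gives the first formula.

For the second, assume $|c|=\dist(c,\Lambda)$. Then $|c-\lambda|=\max(|c|,|\lambda|)$ for every $\lambda\in\Lambda$. The product $\exp(c)=c\prod_{\lambda\ne0}(1-c/\lambda)$ therefore has absolute value $R(|c|)$.
\end{proof}

Call an $\Fq$-basis $b_1,b_2,\dots$ of $P$ \emph{adapted} if every ball is spanned by an initial segment. Fix one, with dual family $(c_i)$, and put $e_i=\exp(c_i)$. By Lemma~\ref{lem:radial},
\begin{equation}\label{eq:orth}
 \Bigl|e_i+\sum_{j>i}x_je_j\Bigr|=|e_i|=R(1/\|b_i\|)\qquad(x_j\in\Fq).
\end{equation}
For each norm $s$ of a nonzero element of $P$, set
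\[
 \beta_s=\kappa_s\prod_{0<|\lambda|\leqslant1/s}\Bigl(-\frac{\kappa_s}\lambda\Bigr),\qquad
 u_s=\beta_s^{-1}\sum_{\|b_i\|=s}e_i\otimes b_i .
\]
Then $|\beta_s|=R(1/s)$ and $\bw=\sum_s\beta_su_s$. The coefficients of $u_s$ have absolute value one.

\begin{lemma}\label{lem:residual}
The reduction $w_s$ of $u_s$ satisfies \eqref{eq:w}. Its twists $w_s^{(i)}$, $i\geqslant0$, span $k\otimes(P_{\leqslant s}/P_{<s})$.
\end{lemma}

\begin{proof}
Let $|c|\leqslant1/s$. In $\exp(c)=\sum_i\langle c,b_i\rangle e_i$, the terms with $\|b_i\|<s$ vanish, and those with $\|b_i\|>s$ are smaller than $|\beta_s|$. Hence $\exp(c)/\beta_s\equiv\langle c,u_s\rangle$. In the product for $\exp(c)$, the factors with $|\lambda|>1/s$ are $\equiv1$. The remaining factors give $\beta_s$ times the product in \eqref{eq:w}. This proves \eqref{eq:w}. By Lemma~\ref{lem:radial}, these $c$ realize all functionals on $P_{\leqslant s}/P_{<s}$, so \eqref{eq:w} determines $w_s$ modulo $k\otimes P_{<s}$.

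By \eqref{eq:orth}, the coordinates of $w_s$ are linearly independent over $\Fq$. Their Moore determinant is nonzero by \eqref{eq:moore}, which proves the second assertion.
\end{proof}

\subsection{The residual determinant}

\begin{lemma}\label{lem:cyclic}
Let an automorphism $\sigma$ of a field $F$ act coordinatewise on $F^m$, and let $v\in F^m$. If the vectors $\sigma^iv$, $i\geqslant0$, span $F^m$, then the first $m$ of them form a basis.
\end{lemma}

\begin{proof}
If $\sigma^jv$ lies in the span of its predecessors, that span is $\sigma$-stable and hence equals $F^m$. So $j\geqslant m$.
\end{proof}

Retain the notation of Theorem~\ref{thm:A}. Let $s_1<\dots<s_t$ be the distinct values of the $\mu_i$, with multiplicities $n_1,\dots,n_t$. Put $W_0=0$ and $W_h=K\ell(P_{\leqslant s_h})\subset K^n$. By the definition of the minima,
\[
 \dim_KW_h=n_1+\dots+n_h,\qquad\ell(P_{<s_h})\subset W_{h-1}.
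\]
Let $V_h$ be the image of $P_{\leqslant s_h}/P_{<s_h}$ in $W_h/W_{h-1}$. It is a finite $\Fq$-space that spans $W_h/W_{h-1}$ over $K$. Let $v_h\in k\otimes V_h$ be the image of $w_{s_h}$. By Lemma~\ref{lem:residual}, the twists of $v_h$ span $k\otimes V_h$.

Choose volume forms $\det_h$ on the $K$-spaces $W_h/W_{h-1}$ whose product is the standard volume form on $K^n$. The determinant $D$ is block triangular for this flag, so
\begin{equation}\label{eq:blocks}
 D=\prod_{h=1}^tD_h^{(n-\dim W_h)},\qquad
 D_h={\det}_h\bigl(v_h^{(n_h-1)},\dots,v_h^{(1)},v_h\bigr).
\end{equation}
In particular, $D$ depends on each $w_s$ only modulo $k\otimes P_{<s}$. Lemma~\ref{lem:cyclic}, applied over the field $k\otimes K$, shows that every $D_h$ is nonzero. Hence $D\ne0$.

\subsection{The dominant term and the number of zeros}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) Substitute $\ell(\bw)=\sum_s\beta_s\ell(u_s)$ into the determinant:
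\begin{equation}\label{eq:expand}
 \pm\Delta=\sum_{\sigma_1,\dots,\sigma_n}\ \prod_{i=1}^n\beta_{\sigma_i}^{q^{n-i}}\cdot
 \det\bigl(\ell(u_{\sigma_1})^{(n-1)},\dots,\ell(u_{\sigma_n})\bigr).
\end{equation}
Each $\sigma_i$ runs over the norms of nonzero elements of $P$. The determinants on the right have norm at most one, and their scalar coefficients tend to zero.

Consider a nonzero term, and let $\sigma'_1\leqslant\dots\leqslant\sigma'_n$ be the increasing rearrangement of its indices. If $\sigma'_i<\mu_i$, then $i$ of the columns lie in $\C\otimes\ell(P_{<\mu_i})$. The span of this space over $\C(X)$ has dimension less than $i$, so the term would vanish. Thus $\sigma'_i\geqslant\mu_i$ for every $i$.

The number $|\beta_s|$ decreases strictly with $s$, and the exponent $q^{n-i}$ decreases strictly with $i$. The rearrangement inequality gives
\[
 \prod_i|\beta_{\sigma_i}|^{q^{n-i}}\leqslant\prod_i|\beta_{\sigma'_i}|^{q^{n-i}}\leqslant\prod_i|\beta_{\mu_i}|^{q^{n-i}},
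\]
with equality throughout only if $\sigma_i=\mu_i$ for all $i$. In that term the determinant reduces to $D\ne0$, so it has norm one. This term therefore strictly dominates the sum of the others in \eqref{eq:expand}. The formulas for the norm and the reduction follow, and Lemma~\ref{lem:zeros} gives the remaining assertions.

(ii) Let $\delta$ be the maximum in the statement. The element $D$ is a $k$-linear combination of determinants $\det(\ell_j(p_i))$ with $p_i\in P_{\leqslant\mu_i}$. By block triangularity, such a determinant vanishes if $\|p_i\|<\mu_i$ for some $i$. So only minimal systems contribute. The polar divisor of $D$ on $X_k$ is therefore bounded by $(\delta/N)\infty$, and $D$ has at most $\delta$ zeros.

Suppose $N=1$. Let $\mathcal O\subset K$ be the local ring at $\infty$, with uniformizer $\pi$, and let $L_h=\mathcal OV_h\subset W_h/W_{h-1}$. Because the residue field is $\Fq$, the map $V_h\to L_h/\pi L_h$ is surjective. So the twists of $v_h$ span $k\otimes L_h/\pi L_h$. By Lemma~\ref{lem:cyclic}, now applied over $k$, the first $n_h$ twists form a basis modulo $\pi$.

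Choose also $n_h$ elements of $V_h$ that form a basis modulo $\pi$. Their determinant has the same order at $\infty$ as $D_h$. Lift these elements to $P_{\leqslant s_h}$, for every $h$. We obtain a minimal system whose determinant has the same order at $\infty$ as $D$, by \eqref{eq:blocks}. No minimal system has a larger pole, since its $h$-th block lies in $L_h$. Thus $D$ has a pole of order exactly $\delta$ at $\infty$, and it has $\delta$ zeros.

(iii) The first two assertions are the case $\delta=0$ of (ii). Let $J\subset A$ be the ideal generated by the determinants of $n$-tuples in $\ell(P)$. Then $D\in k\otimes J$. If $D$ is a unit, then $J=A$, so $\ell$ is surjective. For $n=r$ it is then an isomorphism.
\end{proof}

\section{Strict normalization and the product formula}\label{sec:strict}

\subsection{The Frobenius frame}

Here $M=\C\{\tau\}$ is the motive of $\varphi$.

\begin{lemma}\label{lem:frame}
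The elements $1,\tau,\dots,\tau^{r-1}$ are linearly independent over $A_{\C}$. They generate a submodule $M'$ with $\dim_{\C}M/M'\leqslant rg$.
\end{lemma}

\begin{proof}
Evaluate a linear relation on $r$ independent special functions. Their Moore determinant is nonzero by Theorem~\ref{thm:A}, so the relation is trivial.

For large $j$, the elements of $A$ of degree at most $jN$ form a space of dimension $jN+1-g$. For such $a$ and $i<r$, the polynomials $\tau^i\varphi_a$ therefore span a $\C$-space of dimension $r(jN+1-g)$. They lie in the space of polynomials of degree less than $r(jN+1)$, where their span has codimension $rg$. Let $j$ tend to infinity.
\end{proof}

\subsection{The strict unit locus}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $\vec F=(F,F^{(1)},\dots,F^{(r-1)})^{\mathsf t}$. By \eqref{eq:moore} and \eqref{eq:orth}, every adapted basis satisfies
\begin{equation}\label{eq:minors}
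 |\Delta(e_{i_1},\dots,e_{i_r})|=\prod_{j=1}^r|e_{i_j}|^{q^{r-j}}\qquad(i_1<\dots<i_r).
\end{equation}

(i)$\Rightarrow$(ii). Extend the given $A$-basis $b_1,\dots,b_r$ to an adapted basis, and let $\ell_1,\dots,\ell_r$ be the dual $A$-basis. Put $B=(\vec e_1,\dots,\vec e_r)$. The Moore matrix of the $\omega_{\ell_j}$ is
\[
 \Upsilon=B+\sum_{i>r}\vec e_i\,\bigl(\ell_1(b_i),\dots,\ell_r(b_i)\bigr).
\]
For $i>r$ we have $|e_i|<|e_r|$. Cramer's rule and \eqref{eq:minors} then give $\|B^{-1}\vec e_i\|<1$. These vectors tend to zero, so $\|B^{-1}\Upsilon-1\|<1$.

(ii)$\Rightarrow$(i). By Theorem~\ref{thm:A}(iii), the special functions in (ii) form a basis. Let $p_1,\dots,p_r$ be the dual basis of $P$, and let $V$ be its $\Fq$-span. Then $\vec\bw=\Upsilon\,(p_1,\dots,p_r)^{\mathsf t}$. Pairing with $c\in\Lambda_\infty/\Lambda$ shows that $B^{-1}\overrightarrow{\exp(c)}\equiv(\langle c,p_j\rangle)_j$. Hence
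\[
 |\Delta(\exp c'_1,\dots,\exp c'_r)|\leqslant|\det B|,
\]
with equality exactly when $c'_1,\dots,c'_r$ restrict to a basis of the dual space $V^\vee$.

Take any adapted basis. Some $r$ of the $c_i$ restrict to a basis of $V^\vee$, and then so do $c_1,\dots,c_r$, by \eqref{eq:minors}. Let $j\leqslant r<i$ and $x\in\Fq$. Replacing $c_j$ by $c_j+xc_i$ changes the absolute value of no factor in \eqref{eq:moore}. So the new tuple also restricts to a basis of $V^\vee$. If $c_i|_V=\sum_jx_jc_j|_V$ with some $x_j\ne0$, the choice $x=-1/x_j$ contradicts this. Thus $c_i|_V=0$ for all $i>r$, and $V$ is the span of $b_1,\dots,b_r$.

If $\|b_r\|=\|b_{r+1}\|$, exchanging these vectors would give an adapted basis for which this conclusion fails. Hence $V$ is a ball.

(ii)$\Rightarrow$(iii). Motive evaluation gives $\Upsilon^{(1)}=\Theta\Upsilon$. With $Y=B^{-1}\Upsilon$ we get $\Theta_B=Y^{(1)}Y^{-1}\equiv1$. The product of the first $j$ factors $\Theta_B^{-1}(\Theta_B^{(1)})^{-1}\cdots$ is $Y(Y^{(j)})^{-1}$, which tends to $Y$. This also proves the product formula.

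(iii)$\Rightarrow$(ii). The product $\Theta_B^{-1}(\Theta_B^{(1)})^{-1}\cdots$ converges to a matrix $Y\equiv1$, and $(BY)^{(1)}=\Theta BY$. Since $\Theta$ is a companion matrix, each column of $BY$ has the form $\vec\omega$ with $\omega\in\T$. Consider the $\C(X)$-linear map $\C(X)\otimes_{A_{\C}}M\to\operatorname{Frac}\T$ that sends $\tau^i$ to $\omega^{(i)}$ for $i<r$. The equation $\vec\omega^{(1)}=\Theta\vec\omega$ says that it intertwines $\tau$ with the twist. So it sends every $m\in M$ to $m(\omega)$. Applying it to $\varphi_a=a\cdot1$ gives $\varphi_a(\omega)=a\omega$.

It remains to prove the assertion on isogenies. As $K_\infty$ is complete and discretely valued, $P_\infty$ has an orthogonal basis $p_1,\dots,p_r$. Small perturbations preserve orthogonality, so we may take $p_j\in KP$. After scaling by $K^\times$ we have $1\leqslant\|p_j\|<q^N$. Nonconstant elements of $A$ have absolute value at least $q^N$. Hence the $\Fq$-span of the $p_j$ is a ball of $P'=\bigoplus_jAp_j$. The lattice $\Hom_A(P',\Omega_A)\subset K\Lambda$ is commensurable with $\Lambda$, and its normed dual lattice is $P'$.
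\end{proof}

\section{Drinfeld modules with free special functions}\label{sec:free}

\subsection{A family of lattices}\label{sec:family}

Fix a nonzero rational differential $\nu$ and put $\mathfrak a=\{x\in K:x\nu\in\Omega_A\}$. Let $\gamma$ be the common absolute value of those $x\in K_\infty$ for which $x\nu$ has a simple pole at $\infty$. Multiplication by $\nu$ gives
\begin{equation}\label{eq:holo}
 \{x\in\mathfrak a:|x|<\gamma\}\simeq H^0(X,\Omega^1_X),\qquad
 \{x\in\mathfrak a:|x|\leqslant\gamma\}\simeq H^0(X,\Omega^1_X(\infty)).
\end{equation}
The dual of the rank-one lattice $\mathfrak a$ is $A$, with norm $a\mapsto|a|/\gamma$. Let $a_0=1,a_1,\dots$ be an adapted basis of it. By Lemma~\ref{lem:radial}, the dual family has representatives $y_i\in K_\infty$ with
\[
 |y_i|=\dist(y_i,\mathfrak a)=\gamma/|a_i|.
\]

For $K_\infty$-independent $z_1,\dots,z_r\in\C$, consider the lattice $\Lambda=\bigoplus_j\mathfrak az_j$. Its dual is free, with basis $p_j(\sum_ix_iz_i)=x_j\nu$. The corresponding basis of special functions is
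\begin{equation}\label{eq:family}
 \omega_j=\sum_{i\geqslant0}\exp(y_iz_j)\otimes a_i\qquad(1\leqslant j\leqslant r).
\end{equation}
Suppose the $z_j$ are orthogonal over $K_\infty$. This holds, for instance, when the $|z_j|$ are distinct modulo $q^{N\mathbb Z}$. Then every ball of $\Lambda_\infty$ is a direct sum of balls in the lines $K_\infty z_j$, and so
\begin{equation}\label{eq:splitnorm}
 \Bigl\|\sum_jx_jp_j\Bigr\|=\max_j\frac{|x_j|}{\gamma|z_j|}\qquad(x_j\in K_\infty).
\end{equation}

\subsection{The Moore determinant of a basis}

Let $r\geqslant2$. Fix $z_1,\dots,z_{r-1}$ with $|z_1|>\dots>|z_{r-1}|$ distinct modulo $q^{N\mathbb Z}$, and let $H$ be their $K_\infty$-span. Let $z=z_r$ vary in $\C\setminus H$. Write $\Lambda_z$ for the lattice, $\exp_z$ for its exponential, and
\[
 \Delta_z=\sum_id_i(z)\otimes a_i
\]
for the Moore determinant of \eqref{eq:family}.

\begin{lemma}\label{lem:liouville}
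If $\Delta_z\in\T^\times$ for all $z\in\C\setminus H$, then the line $\C\Delta_z$ is independent of $z$.
\end{lemma}

\begin{proof}
For $m\geqslant1$ put $U_m=\{z:|z|\leqslant q^m,\ \dist(z,H)\geqslant q^{-m}\}$. These sets exhaust $\C\setminus H$. Closed bounded subsets of $H$ are compact, so $U_m$ is a closed disk minus finitely many open disks of radius $q^{-m}$ centered in $H$. For $z\in U_m$, $y\in H$ and $x\in K_\infty$, we have $|y+xz|\geqslant q^{-m}|x|$. It follows that
\[
 q^{-2m}\max(|y|,|x|)\leqslant|y+xz|\leqslant q^m\max(|y|,|x|).
\]
The lattice product for $\exp_z(y+xz)$ therefore converges uniformly on $U_m$ to a rigid analytic function of $z$. This function tends uniformly to zero as $(y,x)\to0$. Consequently the $d_i$ are analytic on $U_m$ and tend uniformly to zero.

Fix an $\Fq$-algebra homomorphism $\chi:A\to k$, and put $F(z)=\sum_id_i(z)\chi(a_i)$. The reduction of the unit $\Delta_z$ does not vanish at $\chi$, so $|F(z)|=\|\Delta_z\|$. Thus each quotient $f=d_i/F$ is analytic on every $U_m$ and is bounded by one.

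By the Mittag-Leffler decomposition \cite[\S2.2]{FvdP04}, on $U_m$ we can write
\[
 f(z)=\sum_{e\geqslant0}\alpha_ez^e+\sum_y\sum_{e\geqslant1}\frac{\alpha_{y,e}}{(z-y)^e},
 \qquad|\alpha_e|,\,|\alpha_{y,e}|\leqslant q^{-me},
\]
where $y$ runs over the centers of the removed disks. For $z,z'\in U_{m_0}$ and $m\geqslant m_0$, this gives $|f(z)-f(z')|\leqslant q^{m_0-m}$. Letting $m\to\infty$ shows that $f$ is constant. So $\Delta_z/F(z)$ is independent of $z$.
\end{proof}

\begin{lemma}\label{lem:moves}
If $g\geqslant1$, then the line $\C\Delta_z$ depends on $z$.
\end{lemma}

\begin{proof}
The number $\epsilon(z)=\max_{i>0}|d_i(z)|/\|\Delta_z\|$ depends only on the line. We compute it when $|z|<|z_{r-1}|$ and the $r$ numbers $|z_j|$ are distinct modulo $q^{N\mathbb Z}$.

Put $x_j=\gamma|z_j|$ and $\alpha=|a_1|>1$, and form $R$ with respect to $\Lambda_z$. By \eqref{eq:splitnorm}, the elements $a_ip_j$, ordered by norm, form an adapted basis. So $|\exp_z(y_iz_j)|=R(x_j/|a_i|)$. Write $\omega_j=\theta_j(1+\varepsilon_j)$, where $\theta_j=\exp_z(y_0z_j)$ and $\varepsilon_j$ has no $a_0$-term. Then $|\theta_j|=R(x_j)$ and $\|\varepsilon_j\|=\rho(x_j)$, where
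\begin{equation}\label{eq:rho}
 \rho(x)=\frac{R(x/\alpha)}{R(x)}=\frac1\alpha\prod_{\lambda\in\Lambda_z,\ 0<|\lambda|<x}\max\Bigl(\frac1\alpha,\frac{|\lambda|}x\Bigr).
\end{equation}
Every factor is less than one, and $\rho$ is non-increasing. Hence $\|\varepsilon_j\|\leqslant\|\varepsilon_r\|<1$ for all $j$. Now expand:
\[
 \Delta_z=\sum_{\sigma\in S_r}\pm\prod_j\theta_j^{q^{r-\sigma(j)}}\prod_j\bigl(1+\varepsilon_j^{(r-\sigma(j))}\bigr).
\]
Since $|\theta_1|>\dots>|\theta_r|$, the identity permutation has a strictly larger scalar coefficient than any other. In its term, $\varepsilon_r$ is the only untwisted $\varepsilon_j$. After division by that coefficient, $\Delta_z$ is the sum of a constant of absolute value one, of $\varepsilon_r$, and of terms of norm less than $\|\varepsilon_r\|$. Therefore
\[
 \epsilon(z)=\rho(\gamma|z|).
\]

In \eqref{eq:rho} with $x=\gamma|z|$, the factors indexed by $\lambda\in\mathfrak az$ do not depend on $z$. When $|z|$ is small enough, orthogonality shows that there are no other factors. On the other hand, since $g\geqslant1$, \eqref{eq:holo} provides $b\in\mathfrak a$ with $0<|b|<\gamma$. When $|z|$ is close enough to $|z_{r-1}|$, the period $bz_{r-1}$ contributes a further factor less than one. So $\epsilon$ takes at least two values.
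\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i)}]
Let $\Upsilon$ be the Moore matrix of a basis, and let $\mathcal R\subset\T^r$ be the submodule generated by its rows. It contains $\ev(M')$. By Lemmas~\ref{lem:dense} and~\ref{lem:frame}, the Banach space $\T^r/\mathcal R$ has a dense subspace of dimension at most $rg$. Lemma~\ref{lem:zeros}(ii) now gives $Z(\det\Upsilon)\leqslant rg$. In particular, $\det\Upsilon$ is a unit if $g=0$.

If $r=1$ and $P=Ap$, the smallest nonzero ball is $\Fq p$, and Theorem~\ref{thm:A}(iii) applies.

If $r\geqslant2$ and $g\geqslant1$, Lemmas~\ref{lem:liouville} and~\ref{lem:moves} produce $z$ for which $\Delta_z$ is not a unit. A change of basis multiplies $\Delta_z$ by an element of $\Fq^\times$, so no basis has an invertible Moore matrix.
\end{proof}

\subsection{A single invertible special function}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(ii)}]
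The case $r=1$ is part (i). Assume $r\geqslant2$. Recall that $\#\Pic(A)=N\cdot\#J(\Fq)$, where $J$ is the Jacobian of $X$.

\emph{Case 1: $g=0$, and $N=1$, or $N=2$ and $r$ is odd.}
Here $X\simeq\mathbb P^1$. For $s>0$, let $\mathcal E_s$ be the vector bundle that extends $P$ and whose completed stalk at $\infty$ is the ball of radius $s$ in $P_\infty$. Then $H^0(\mathcal E_s)=P_{\leqslant s}$ and $\mathcal E_{sq^N}=\mathcal E_s(\infty)$. By Grothendieck's splitting theorem, $\mathcal E_s\simeq\bigoplus_{i=1}^r\mathcal O(t_i)$. As $P$ is free, $N$ divides $\sum_it_i$. Our assumptions then force $N$ to divide some $t_i$. After multiplying $s$ by a power of $q^N$, we may assume $t_i=0$.

Projection to this summand is a map $\ell:P\to A$ with $\ell(P_{\leqslant s})=\Fq$. By Theorem~\ref{thm:A}(iii), $\omega_\ell$ is a unit.

\emph{Case 2: $\#\Pic(A)\geqslant3$, or $\#\Pic(A)=2$ and $r$ is even.}
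There are $r$ nontrivial ideal classes with trivial product. Indeed, one may use pairs of inverse classes, together with one triple if $r$ is odd; a suitable triple exists in every abelian group of order at least three. Choose fractional ideals $\mathfrak a_j$ so that the modules $I_j=\Hom_A(\mathfrak a_j,\Omega_A)$ represent these classes. Put $\Lambda=\bigoplus_j\mathfrak a_jz_j$, with the $|z_j|$ distinct modulo $q^{N\mathbb Z}$. Then $P=\bigoplus_jI_j$ is free. By \eqref{eq:splitnorm}, the sum is orthogonal, and nonzero elements of different summands have different norms.

Let $\ell:P\to A$ be nonzero, with first minimum $\mu$. Only one summand $I_j$ contains elements of norm $\mu$, and $\ell$ vanishes on $P_{<\mu}$. Hence $\ell(P_{\leqslant\mu})\subset\ell(I_j)$. The ideal $\ell(I_j)$ is isomorphic to $I_j$, so it is proper. The reduction $\ell(w_\mu)$ of $\omega_\ell$ lies in $k\otimes\ell(I_j)$ and is not a unit.

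\emph{Case 3: $g\geqslant1$, and $\#\Pic(A)=1$, or $\#\Pic(A)=2$ and $r$ is odd.}
Now $N$ is prime to $r$. So $A'=\mathbb F_{q^r}\otimes A$ is the ring of functions on $X_{\mathbb F_{q^r}}$ regular outside a single closed point. We claim that $\#\Pic(A')>\#\Pic(A)$.

Let $\alpha_1,\dots,\alpha_{2g}$ be the Frobenius eigenvalues of $X$. By Weil's theorem,
\[
 \#\Pic(A')\geqslant\#J(\mathbb F_{q^r})=\prod_i|1-\alpha_i^r|\geqslant(q^{r/2}-1)^{2g}.
\]
The right side exceeds $2$ unless $q=r=2$. In that case $\#\Pic(A)=1$, and $\#J(\mathbb F_4)=1$ would force $\alpha_i=\pm\sqrt2$ for all $i$. The integer $\sum_i\alpha_i$ would then be zero. This would give $\#X(\mathbb F_2)=3>5-4g=\#X(\mathbb F_4)$, which is impossible. The claim follows.

The norm map $\Pic(A')\to\Pic(A)$ thus has a nontrivial class in its kernel. Choose a rank-one Drinfeld $A'$-module $\varphi'$ whose module of special functions represents that class. By Theorem~\ref{thm:A}(iii) for $A'$, the module $\sfm(\varphi')$ contains no unit.

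The restriction $\varphi$ of $\varphi'$ to $A$ has rank $r$. The Tate algebra $\C\widehat\otimes_{\mathbb F_{q^r}}A'$ is $\T$, and the defining equations for special functions hold automatically for elements of $\mathbb F_{q^r}$. Hence $\sfm(\varphi)=\sfm(\varphi')$. Since $A'$ is free over $A$, the Steinitz class of this $A$-module is the norm of the chosen class. So $\sfm(\varphi)$ is free and contains no unit.

These cases are exhaustive, because $\#\Pic(A)=N$ when $g=0$.
\end{proof}

\subsection{Dependence on the residual vector}

\begin{example}\label{ex:exotic}
Let $X=\mathbb P^1$, $N=2$ and $r=3$, and use the notation of \S\ref{sec:family}. By \eqref{eq:holo}, the elements of $\mathfrak a$ of absolute value at most $\gamma$ form a line $\Fq b$, with $|b|=\gamma$. Let $\eta\in\mathbb F_{q^2}$ be the residue class of $y_0/b$. Since $\dist(y_0,\mathfrak a)=\gamma$, we have $\eta\notin\Fq$.

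Choose $x\in k\setminus\mathbb F_{q^2}$ and put $y=x^{q^2}-x$. Define $\alpha_1,\alpha_3\in k$ by
\[
 \alpha_1+\alpha_3=(\eta^q-\eta)y,\qquad\alpha_1x^q+\alpha_3x^{q^3}=-y.
\]
Then $\alpha_3\ne0$, since $x\notin\mathbb F_{q^2}$. The roots of
\[
 f(T)=-T+\alpha_1T^q+T^{q^2}+\alpha_3T^{q^3}
\]
form a three-dimensional $\Fq$-space $W$. It contains the independent elements $z_1=x$ and $z_2=\eta x+1$; complete them to a basis $z_1,z_2,z_3$. For $v\in W$,
\[
 f(\eta v)=(\eta-\eta^q)(v^{q^2}-v).
\]
If this vanishes, then $v\in\mathbb F_{q^2}$ and $0=f(v)=(\alpha_1+\alpha_3)v^q$, so $v=0$. Thus $W\cap\eta W=0$. The $z_j$ are therefore independent over $\mathbb F_{q^2}$, hence orthonormal over $K_\infty$.

Take $\Lambda=\bigoplus_j\mathfrak az_j$. By \eqref{eq:splitnorm}, exchanging $p_2$ and $p_3$ is an $A$-linear isometry of $P$. The smallest nonzero ball has radius $1/\gamma$, and the periods of absolute value at most $\gamma$ form the set $bW$. Formula \eqref{eq:w}, with $c=y_0z_j$, shows that up to a scalar
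\[
 w_{1/\gamma}=\sum_j\zeta_j\otimes p_j,\qquad\zeta_j=z_j^{q^2}-z_j.
\]
We have $\zeta_2=\eta\zeta_1$. The $\zeta_j$ are independent over $\Fq$, so $\zeta_3/\zeta_1\notin\mathbb F_{q^2}$.

Let $\xi,\xi^q$ be the two points above $\infty$, in a coordinate $t$. Then $\bar A^\times=k^\times u^{\mathbb Z}$, where $u=(t-\xi)/(t-\xi^q)$. In particular, every unit of $\bar A$ is proportional to its second twist. Write $u=a+\eta a'$ with $a,a'\in A$. These are independent over $\Fq$, since $A$ has no nonconstant units. By Theorem~\ref{thm:A}(i), the special functions
\[
 a\omega_1+a'\omega_2\qquad\text{and}\qquad a\omega_1+a'\omega_3
\]
have reductions $u$ and $a+(\zeta_3/\zeta_1)a'$. The first is a unit. The second is not proportional to its second twist, so it is not a unit. Yet the two functions correspond to each other under an isometry of $P$.
\end{example}

\section{Anderson modules of higher dimension}\label{sec:higher}

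\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(iii)}]
Choose $\zeta_1,\dots,\zeta_r\in k$ linearly independent over $\Fq$, and put
\[
 \mathcal U=\{m\in M:\|m(\omega_j)-\zeta_j\|<1\text{ for all }j\}.
\]
This set is nonempty by Lemma~\ref{lem:dense}. For $m\in\mathcal U$, each $m(\omega_j)$ is a unit. So is their Moore determinant, which is $\equiv\Delta(\zeta_1,\dots,\zeta_r)\ne0$. It remains to find a $\C\{\tau\}$-basis of $M$ inside $\mathcal U$. Note that if $m\in\mathcal U$ and $m'\in M$, then $m+\varepsilon m'\in\mathcal U$ for all sufficiently small $\varepsilon\in\C$.

For $f=\sum_i\alpha_i\tau^i$, let $f^*(x)=\sum_i(\alpha_ix)^{q^{-i}}$ be its adjoint. Then $(f_1f_2)^*=f_2^*\circ f_1^*$, and $f^*$ has finitely many roots if $f\ne0$. Write an element of $\mathcal U$ as $m=(f_1,\dots,f_d)$ in some coordinate system. By a small perturbation we may assume $f_1\ne0$. Since $d\geqslant2$, we can then add a small constant to $f_2$, avoiding finitely many values. In this way we arrange that $f_2$ has nonzero constant term, and that $f_1^*$ and $f_2^*$ have no common nonzero root.

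Let $h$ generate the right ideal $f_1\C\{\tau\}+f_2\C\{\tau\}$. Its constant term is nonzero. If its degree were positive, $h^*$ would have a nonzero root, which would be a common root of $f_1^*$ and $f_2^*$. Hence $h$ is a unit, and $f_1g_1+f_2g_2=1$ for some $g_1,g_2\in\C\{\tau\}$.

The left-linear map $M\to\C\{\tau\}$ given by $(f'_1,\dots,f'_d)\mapsto f'_1g_1+f'_2g_2$ sends $m$ to $1$. Its kernel is free of rank $d-1$, because $\C\{\tau\}$ is a left principal ideal domain. Let $m'_2,\dots,m'_d$ be a basis of the kernel. For small $\varepsilon\ne0$, the elements
\[
 m,\quad m+\varepsilon m'_2,\quad\dots,\quad m+\varepsilon m'_d
\]
form a basis of $M$ contained in $\mathcal U$.
\end{proof}

\appendix
\section{Notation}

\begin{itemize}[leftmargin=2.2em]
\item $g$, $N$: the genus of $X$ and the degree of $\infty$; $r$, $d$: rank and dimension.
\item $k$: the residue field of $\C$; $\bar A=k\otimes A$; $\T=\C\widehat\otimes A$.
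\item $\bar F$, $Z(F)$: the reduction and the number of zeros of $F\in\T$.
\item $\Upsilon$, $\Delta$: the Moore matrix and its determinant.
\item $\Lambda$, $P=\Hom_A(\Lambda,\Omega_A)$: the period lattice and its normed dual.
\item $\bw$: the universal special function; $\omega_\ell=\ell(\bw)$.
\item $R$: the radial function of $\Lambda$; $w_s$: the residual vector of radius $s$.
\item $\mu_1\leqslant\dots\leqslant\mu_n$: the successive minima of $\ell:P\to A^n$.
\item $M$: the motive; $\Theta$: the companion matrix of $\tau$ for a Drinfeld module.
\end{itemize}

\end{document}
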